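\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\DS}{D_n\langle S\rangle}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algorithm}[lemma]{Algorithm}

\title{Single Exponential Bounds for the Annihilator of $f^s$\\ for Hypersurfaces and Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

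\begin{document}
\maketitle

\begin{abstract}
Andres, Levandovskyy and Mart\'in-Morales compute the Bernstein-Sato polynomial of the variety defined by $f=(f_1,\ldots,f_r)$ from the annihilator of $f^s$ in $D_n\otimes U(\mathfrak{gl}_r)$, which they obtain by elimination. We prove that for arbitrary polynomials of degree at most $d$ in $n$ variables this annihilator is generated in degree at most $(2d)^{2n+3}$. The bound does not depend on $r$, and it yields a single exponential algorithm which uses only linear algebra. For every $r\ge1$ we give examples which need generators of degree at least $\frac12(d-2)^{n-3}$, so the growth $d^{\Theta(n)}$ is the true one. We also show that Gr\"obner bases of the annihilator, with respect to the usual orderings, can have doubly exponential degree.
\end{abstract}

\section{Introduction}

Budur, Musta\c{t}\u{a} and Saito \cite{BMS06} attached a Bernstein-Sato polynomial to any tuple $f=(f_1,\ldots,f_r)$ of polynomials. It is determined by the annihilator of $f^s=f_1^{s_1}\cdots f_r^{s_r}$ in the algebra $\DS=D_n\otimes U(\mathfrak{gl}_r)$. Andres, Levandovskyy and Mart\'in-Morales \cite[Theorem 8.3]{ALM10} proved that this annihilator results from eliminating $r$ variables from an explicit left ideal. For $r=1$ this is the method of Brian\c{c}on and Maisonobe \cite{BM02}.

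The degree bounds that come with elimination are doubly exponential. Complexity bounds for $\Ann_{D_n[s]}f^s$ were given by Gago-Vargas, Hartillo-Hermoso and Ucha-Enr\'iquez \cite{GHU05}. The general theorem of Aschenbrenner and Leykin \cite{AL09} applies to the ideal of \cite{ALM10} and gives the degree $d^{2^{O(n+r^2)}}$; see also \cite{CG09} for Weyl algebras. Castro-Jim\'enez and Leykin \cite{CL11} avoid elimination for negative integer powers of a polynomial with isolated singularities. They compute truncated annihilators and stop when a multiplicity reaches its known value, but they do not bound the number of steps. We know of no single exponential bound in the literature for the generators of $\Ann f^s$, even for $r=1$.

Let $\gd(f)$ be the least $\Delta$ such that $\Ann_{\DS}f^s$ is generated by its elements of total degree at most $\Delta$. We obtain the following results.

\begin{itemize}
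\item If $\deg f_i\le d$ for all $i$, where $d\ge2$, then $\gd(f)\le(2d)^{2n+3}$ (Theorem \ref{main}). There is no hypothesis on $r$ or on the singularities.
\item Generators can be computed with $d^{O(n(n+r))}$ field operations (Corollary \ref{cost}).
\item For all $r\ge1$ and $n,d\ge4$ there is such a tuple with $\gd(f)\ge\frac12(d-2)^{n-3}$ (Theorem \ref{lower}).
\item There are tuples of quadrics for which the Gr\"obner bases of the annihilator have doubly exponential degree (Theorem \ref{gb}).
\end{itemize}

In Section \ref{prelim} we restate the problem in a Weyl algebra. Section \ref{initial} is the core of the paper: there we bound the generators of the initial ideal of the Malgrange ideal of a tuple of forms. As in \cite{CL11}, a truncated ideal is shown to be complete by comparing multiplicities. Ours is the rank over a commutative subalgebra, chosen so that it can be controlled in low degree and independently of $r$. Section \ref{annihilator} contains the upper bound and the algorithm, and Section \ref{lowerbounds} the lower bounds.

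\subsection{Notations}

The field $\K$ has characteristic zero, $x=(x_1,\ldots,x_n)$ with $n\ge1$, and $f_1,\ldots,f_r\in\K[x]$ are non-zero. We write $D_n=\K\langle x,\p_x\rangle$ for the Weyl algebra. The generators $s_{ij}$ of $U(\mathfrak{gl}_r)$ satisfy $[s_{ij},s_{kl}]=\delta_{jk}s_{il}-\delta_{il}s_{kj}$. They act on $\K[x,s,1/(f_1\cdots f_r)]f^s$ by
\[
s_{ij}\bullet\bigl(G(s)f^s\bigr)=s_i\,G(s+\mathbf e_j-\mathbf e_i)\,\frac{f_j}{f_i}\,f^s ,
\]
where the $\mathbf e_i$ are the unit vectors. For $r=1$ we have $\DS=D_n[s]$. The \emph{degree} on $\DS$ is the total degree in $x$, $\p_x$ and the $s_{ij}$. Ideals and modules are left ones.

\section{Preliminaries}\label{prelim}

Put $N=n+r$, $y=(y_1,\ldots,y_r)$ and $z=(x,y)$. Let $D$ be the Weyl algebra in the variables $z$, write $\p_j=\p/\p z_j$, and set
\[
g=y_1f_1+\cdots+y_rf_r,\qquad g_j=\frac{\p g}{\p z_j},\qquad I=\langle\,\p_j-g_j\mid1\le j\le N\,\rangle\subset D .
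\]
Then $I=\Ann_De^g$, and $D/I=\K[z]e^g$ is a simple module. The polynomial $g$ was used by Musta\c{t}\u{a} \cite{Mus22} to compare Bernstein-Sato polynomials of ideals and of hypersurfaces. We denote the symbols of $\p_x,\p_y$ by $\xi,\eta$ and put $\zeta=(\xi,\eta)$.

We use two gradings of $D$. The \emph{$x$-degree} is $1$ on $x$, $-1$ on $\p_x$ and $0$ on the other generators. The \emph{$y$-degree} is defined in the same way, and $D^{(j)}$ is the part of $y$-degree $j$. Put
\[
I^{(j)}=I\cap D^{(j)},\qquad I^*=\bigoplus_jI^{(j)},\qquad\vartheta=\sum_iy_i\p_{y_i}.
\]
The \emph{initial form} $\ini(P)$ of $P\neq0$ is its component of highest $y$-degree. For a subspace $U\subset D$, let $\ini(U)$ be the span of the initial forms of its elements.

Under the substitution $t_i=\p_{y_i}$, $\p t_i=-y_i$, the ideal $I$ is the Malgrange ideal of $f$. So by \cite[Lemma 8.2 and the proof of Theorem 8.3]{ALM10},
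\begin{equation}\label{preimage}
\Ann_{\DS}f^s=\varphi^{-1}(I^{(0)}),\qquad\text{where }\varphi:\DS\to D^{(0)},\quad s_{ij}\mapsto y_i\p_{y_j}.
\end{equation}
We give a monomial $x^a\p_x^cy^\alpha\p_y^\beta\in D^{(0)}$ the \emph{degree} $|a|+|c|+|\alpha|$.

\begin{lemma}\label{lift}
The map $\varphi$ sends the elements of degree at most $\Delta$ onto those of degree at most $\Delta$. Its kernel is generated by the elements
\begin{equation}\label{minors}
s_{ij}s_{kl}-s_{il}s_{kj}-\delta_{jk}s_{il}+\delta_{kl}s_{ij}.
\end{equation}
Hence $\gd(f)\le\Delta$ if $\Delta\ge2$ and $I^{(0)}$ is generated over $D^{(0)}$ in degree at most $\Delta$.
\end{lemma}

\begin{proof}
The associated graded map is the surjection $\K[x,\xi,s_{ij}]\to\K[x,\xi,y_i\eta_j]$. Its kernel is generated by the $2\times2$ minors of $(s_{ij})$. These are the top forms of the elements \eqref{minors}, which lie in $\ker\varphi$. Both assertions on $\varphi$ follow by induction on the degree.
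\end{proof}

\begin{lemma}\label{star}
$I^*=\Ann_Dg^s$. If the $f_i$ are forms of the same degree, then $I^*$ is homogeneous for both gradings.
\end{lemma}

\begin{proof}
The ideal $\Ann_Dg^s$ is homogeneous for each of the two gradings for which $g$ is. Let $P\in D^{(j)}$. By the chain rule, $P\bullet F(g)=\sum_kp_kF^{(k)}(g)$ with polynomials $p_k$ independent of the function $F$, and $p_k$ has $y$-degree $j+k$. Thus each of the equations $P\bullet e^g=0$ and $P\bullet g^s=0$ says that all $p_k$ vanish.
\end{proof}

We need two classical theorems, both over $\C$.

\begin{theorem}[Bernstein's inequality, \cite{Ber72}]\label{bern}
For a proper ideal of $D$, the top forms of its elements with respect to the total degree define a cone of dimension at least $N$ in $\C^{2N}$.
\end{theorem}

Let $W\subset\C^{2N}$ be the closure of $\{(z,\lambda\,dg(z))\mid z\in\C^N,\ \lambda\in\C\}$. It is irreducible of dimension $N+1$.

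\begin{theorem}[Kashiwara, {\cite[\S5]{Kas76}}]\label{kash}
For a non-constant homogeneous polynomial $g$, the $D$-module $D[s]g^s$ is finitely generated and has characteristic variety $W$.
\end{theorem}

Suppose that the $f_i$ are forms of the same degree. Since $\vartheta\bullet g^s=sg^s$, we have $D[s]g^s=D/I^*$. So the principal symbols of the elements of $I^*$ have the zero set $W$. By Lemma \ref{star} it suffices to take the \emph{bihomogeneous} elements, that is, those homogeneous for both gradings.

\section{The Initial Ideal of the Malgrange Ideal}\label{initial}

In this section $\K=\C$ and all $f_i$ are forms of degree $d\ge2$.

\subsection{A weighted filtration}

Put $w=d-1$ and assign the weights
\[
\wt x_m=1,\qquad\wt\p_{x_m}=2w-1,\qquad\wt y_i=\wt\p_{y_i}=w .
\]
Let $B_k\subset D$ be the span of the monomials $z^\alpha\p^\beta$ of weight at most $k$. It is finite dimensional and homogeneous for both gradings. Since $\wt z_j+\wt\p_j=2w$ for all $j$, we have
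\begin{equation}\label{comm}
[B_k,B_l]\subset B_{k+l-2w}.
\end{equation}
The associated graded ring is $\C[z,\zeta]$. We call the class of an operator in it the \emph{weighted symbol}. Note that $g$ has weight $2w+1$.

The weights define an action of $\C^*$ on $\C^{2N}$. The element $c$ maps the graph of $\lambda\,dg$ onto the graph of $c^{-1}\lambda\,dg$. Hence $W$ is stable, and so is
\[
Z=W\cap\{f_1=\cdots=f_r=0\}.
\]
As $f_1$ does not vanish on $W$, we have $\dim Z\le N$.

\begin{lemma}\label{symbols}
The weighted symbols of the bihomogeneous elements of $I^*$, together with $f_1,\ldots,f_r$, have the zero set $Z$.
\end{lemma}

\begin{proof}
The weight of a monomial equals
\[
(x\text{-degree})+w\cdot(y\text{-degree})+2w\cdot(\text{order}).
\]
So the weighted symbol of a bihomogeneous operator is its principal symbol, and Theorem \ref{kash} applies.
\end{proof}

\begin{lemma}\label{isotropic}
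$\dim\bigl(Z\cap\{x=\xi=0\}\bigr)\le r$.
\end{lemma}

\begin{proof}
Let $Y$ be an irreducible component and let $\alpha=\sum\zeta_j\,dz_j$. On $W$ we have $\alpha\wedge dg=0$, and $g$ vanishes on $Y$ but not on $W$. The normalized blow-up of $W$ along $Y$ contains a prime divisor $E$ which maps onto $Y$. The blow-up is smooth at a general point of $E$. There $g=\epsilon^m$ with $m\ge1$, for an analytic coordinate $\epsilon$ defining $E$. Thus $\alpha\wedge d\epsilon=0$, so $\alpha$ restricts to zero on $E$. By generic smoothness it restricts to zero on the smooth part of $Y$. Then so does $d\alpha$, and $Y$ is isotropic in $\C^{2r}$ for the form $\sum d\eta_i\wedge dy_i$.
\end{proof}

\subsection{Choosing a commutative subalgebra}

Let $\Psi$ be the space of polynomials in $z$ of weight at most $2w$. For $\psi\in\Psi$ put
\[
\ell_j=\p_j+\frac{\p\psi}{\p z_j},\qquad A=A_\psi=\C[\ell_1,\ldots,\ell_N]\subset D.
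\]
The map $z_j\mapsto z_j$, $\p_j\mapsto\ell_j$ is an automorphism of $D$ which preserves each $B_k$. So $A$ is a commutative polynomial ring, and the monomials in $z$ form a basis of $D$ as a left $A$-module.

\begin{definition}
We call $\psi$ \emph{admissible} if the weighted symbols of $\ell_1,\ldots,\ell_N$ have no common zero on $Z\setminus\{0\}$ and the constant matrix $(\p^2\psi/\p y_i\p y_j)$ is invertible.
\end{definition}

\begin{lemma}\label{generic}
For every proper ideal $\mathfrak c\subset D$ there is an admissible $\psi$ with $A_\psi\cap\mathfrak c=0$.
\end{lemma}

\begin{proof}
We first show that a general $\psi$ is admissible. This is clear for the second condition. The first depends only on the component of $\psi$ in the space $\Psi_0$ of forms of weight $2w$. At $z=0$ the symbols vanish only for $\zeta=0$. So consider
\[
\Gamma=\{(z,\zeta,\psi)\in Z\times\Psi_0\mid z\ne0,\ \zeta=-d\psi(z)\}.
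\]
Suppose $x\ne0$, say $x_1\ne0$. The $N$ monomials $x_1^{2w-1}x_m$ and $x_1^wy_i$ have independent differentials at $z$. Hence $\zeta=-d\psi(z)$ imposes $N$ independent conditions on $\psi$. If $w=1$, all weights are equal and the same holds at every $z\ne0$.

Suppose $w\ge2$, $x=0$ and, say, $y_1\ne0$. No monomial of weight $2w$ is linear in $x$, so the equation forces $\xi=0$. The monomials $y_1y_i$ show that it imposes $r$ independent conditions on $\psi$.

Since $\dim Z\le N$, these counts and Lemma \ref{isotropic} give $\dim\Gamma\le\dim\Psi_0$. Every non-empty fibre of $\Gamma\to\Psi_0$ is a union of one-dimensional $\C^*$-orbits. Hence the general fibre is empty, and the admissible $\psi$ contain a non-empty Zariski open subset of $\Psi$.

By Theorem \ref{bern}, the top forms of $\mathfrak c$ for the total degree vanish on some irreducible cone $Y$ of dimension $N$. Repeat the count with $Y$ in place of $Z$ and all weights equal to $1$. It gives a quadratic form $\psi$ such that the linear forms $\zeta_j+\p\psi/\p z_j$ have no common zero on $Y\setminus\{0\}$. They define a finite, hence surjective, map $Y\to\C^N$. Therefore $A_\psi\cap\mathfrak c=0$.

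Quadratic forms belong to $\Psi$. So for each $k$, the Zariski open set of those $\psi\in\Psi$ for which the $\ell^\beta$ with $|\beta|\le k$ are linearly independent modulo $\mathfrak c$ is non-empty. Countably many non-empty Zariski open subsets of a complex vector space have a common point.
\end{proof}

Fix an admissible $\psi$ and let $L$ be the fraction field of $A$. The rank of a $D$-module $M$ means $\dim_LL\otimes_AM$. We call a sequence $m_0,m_1,\ldots$ of distinct monomials in $z$ \emph{short} if $m_i$ has ordinary degree at most $i$. Then $\wt m_i\le iw$.

\begin{lemma}\label{short}
Let $M=D/J$ and $j<\rank M$. Every short sequence $m_0,\ldots,m_{j-1}$ which is $A$-independent in $M$ extends to a short sequence $m_0,\ldots,m_j$ with the same property.
\end{lemma}

\begin{proof}
Since $[z_k,a]=-\p a/\p\ell_k$ for $a\in A$, the action of the $z_k$ extends to $L\otimes_AM$ by the Leibniz rule. Let $M_i$ be the $L$-span of the monomials in $z$ of degree at most $i$. Then $z_kM_i\subset M_{i+1}$. If $M_i=M_{i+1}$, then $M_i$ is stable under all $z_k$ and so equals $L\otimes_AM$. Thus $\dim M_j\ge j+1$.
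\end{proof}

\subsection{Hilbert series and relations of small weight}

Consider the Rees algebras $\tilde D=\bigoplus_kB_kh^k$ and $\tilde A=\bigoplus_k(A\cap B_k)h^k$. The latter is a graded polynomial ring in $N+1$ variables, and we write $H_A(T)$ for its Hilbert series. A finitely generated graded $\tilde A$-module $X$ with Hilbert series $H_X$ has rank $\lim_{T\to1}H_X(T)/H_A(T)$. This is also the $A$-rank of $X/(h-1)X$.

For $\lambda\in\C^*$ let $I_\lambda=\Ann_De^{\lambda g}$. It is the image of $I$ under the automorphism which multiplies $D^{(j)}$ by $\lambda^j$. By choosing a basis of $I\cap B_k$ with independent initial forms, we see that
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}(I_\lambda\cap B_k)=\ini(I\cap B_k)
\end{equation}
in the Grassmannian of $B_k$. Therefore the graded $\tilde D$-modules
\[
X_\lambda=\bigoplus_kB_k/(I_\lambda\cap B_k),\qquad X_\infty=\bigoplus_kB_k/\ini(I\cap B_k)
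\]
all have the same Hilbert series, which we call $H(T)$.

The next lemma says that no rank is lost in the limit. It is a form of the specialization of characteristic cycles (cf.\ \cite{Gin86}).

\begin{lemma}\label{rank}
The modules $D/I_\lambda$ and $D/\ini(I)$ have the same finite rank $\rho=\lim_{T\to1}H(T)/H_A(T)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\C^*\cup\{\infty\}$ and write $X_\lambda/hX_\lambda=\C[z,\zeta]/\mathfrak j$. A bihomogeneous element of $I^*$ lies in every $I_\lambda$ and equals its initial form. So its weighted symbol lies in $\mathfrak j$. Moreover $f_i\in\mathfrak j$. Indeed, for finite $\lambda$ the operator $\p_{y_i}-\lambda f_i$ has the weighted symbol $-\lambda f_i$, because $d>w$. For $\lambda=\infty$ we use $f_i\in\ini(I\cap B_d)$.

By Lemma \ref{symbols} and admissibility, $X_\lambda/hX_\lambda$ is finite over $\tilde A/h\tilde A$. By the graded Nakayama lemma, $X_\lambda$ is finite over $\tilde A$, and so it has rank $\rho$. Setting $h=1$ gives $D/I_\lambda$ and $D/\ini(I)$, respectively.
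\end{proof}

Our weights make $H$ the Hilbert series of a commutative domain. This allows an upper estimate in the spirit of Chardin's bound \cite{Cha89}.

\begin{lemma}\label{hilbert}
We have $1\le\rho\le(2d-1)^n$. There are integers $b_i$ with $0\le b_i\le iw$ such that
\[
H(T)\le H_A(T)\sum_{i=0}^{\rho-1}T^{-b_i}\qquad\text{for }0<T<1 .
\]
\end{lemma}

\begin{proof}
Let $R_k\subset\C[z]$ be spanned by the products $z^\alpha\prod_jg_j^{\beta_j}$ with $z^\alpha\p^\beta\in B_k$. This is a ring filtration. The polynomial $\p g_i/\p z_j$ has weight
\[
2w+1-\wt z_i-\wt z_j=\wt\p_i+\wt\p_j+1-2w<\wt\p_i+\wt\p_j .
\]
So $\p/\p z_j$ maps $R_k$ into $R_{k+\wt\p_j-1}$. Consequently, for $z^\alpha\p^\beta\in B_k$,
\[
e^{-g}\,(z^\alpha\p^\beta\bullet e^g)\equiv z^\alpha\prod_jg_j^{\beta_j}\pmod{R_{k-1}} .
\]
By induction $B_k\bullet e^g=R_ke^g$. Thus the domain $\tilde R=\bigoplus R_kh^k$ has Hilbert series $H$.

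Make $\C[z]$ an $A$-algebra, and $\tilde R$ a graded $\tilde A$-algebra, by $\ell_j\mapsto\p(g+\psi)/\p z_j$. The ring $\tilde R/h\tilde R$ is a quotient of $\C[z,\zeta]$. The ideal of $W$ maps to zero in it, because this ideal is weighted homogeneous and vanishes on the graph of $dg$. So does $f_i$, because $f_i=\p g/\p y_i\in R_{d-1}$. As before, $\tilde R$ is finite over $\tilde A$, of rank $\rho$. Since $\dim\tilde R=N+1$, the map $\tilde A\to\tilde R$ is injective. Hence $\rho\ge1$, and $\rho$ is the degree of the finite map $d(g+\psi):\C^N\to\C^N$.

Write $\psi=\frac12y^{\mathsf T}Cy+\sum_iy_ip_i(x)+p_0(x)$, where $C$ is symmetric and invertible, $\deg p_i\le w$ and $\deg p_0\le2w$. In a fibre of $d(g+\psi)$, the $r$ equations coming from the $y$-derivatives express $y$ by polynomials of degree at most $d$ in $x$. The other $n$ equations then have degree at most $2d-1$ in $x$. B\'ezout's inequality gives $\rho\le(2d-1)^n$.

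The argument of Lemma \ref{short} also applies to the $A$-algebra $\C[z]$. It gives a short sequence $m_0,\ldots,m_{\rho-1}$ which is a basis of $\C(z)$ over $L$. Put $b_i=\wt m_i$. As $\tilde A$ is integrally closed, the trace maps $\tilde R$ to $\tilde A$, and it preserves degrees. The trace form is non-degenerate, so
\[
\tilde R\to\tilde A^\rho,\qquad p\mapsto\bigl(\Tr(p\,m_ih^{b_i})\bigr)_i
\]
is injective. Thus $\dim R_k\le\sum_i\dim\tilde A_{k+b_i}$ for all $k$.
\end{proof}

\begin{proposition}\label{relation}
For every short sequence $m_0,\ldots,m_\rho$, the space $\ini(I\cap B_{w\rho^2})$ contains a non-zero element of $Am_0+\cdots+Am_\rho$.
\end{proposition}

\begin{proof}
Meeting a fixed subspace non-trivially is a closed condition on a Grassmannian. By \eqref{limit}, it therefore suffices to find such an element in $I_\lambda\cap B_{w\rho^2}$ for each $\lambda\in\C^*$.

The $A$-torsion of $D/I_\lambda$ is a $D$-submodule, since $av=0$ implies $a^2z_kv=0$. As $D/I_\lambda$ is simple of positive rank, it is torsion-free. Hence $X_\lambda\subset(D/I_\lambda)[h]$ is torsion-free over $\tilde A$.

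Let $j\le\rho$ be minimal such that $m_0,\ldots,m_j$ are dependent in $D/I_\lambda$. By Lemma \ref{short}, extend $m_0,\ldots,m_{j-1}$ to an independent short sequence $m'_0,\ldots,m'_{\rho-1}$. Let $u_i\in X_\lambda$ be the class of $m'_i$ in degree $c_i=\wt m'_i\le iw$. Let $u$ be the class of $m_j$ in degree $c=\wt m_j\le\rho w$.

The $u_i$ are a basis of a free submodule $F\subset X_\lambda$. Over the fraction field of $\tilde A$, the element $u$ is a combination of $u_0,\ldots,u_{j-1}$. Let $p\in\tilde A$ be the least common denominator of the coefficients. It is homogeneous, say of degree $\nu$. By torsion-freeness $\{a\in\tilde A\mid au\in F\}=\tilde Ap$. So $F+\tilde Au$ has Hilbert series $H_A(T)\bigl(\sum_iT^{c_i}+T^c(1-T^\nu)\bigr)$, and Lemma \ref{hilbert} gives
\[
\sum_{i<\rho}T^{c_i}+T^c(1-T^\nu)\le\sum_{i<\rho}T^{-b_i}\qquad(0<T<1).
\]
Subtract $\rho$ from both sides, divide by $1-T$ and let $T\to1$. We obtain
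\[
\nu\le\sum_{i<\rho}(b_i+c_i)\le w\rho(\rho-1).
\]
Hence the relation $pu=\sum_{i<j}p_iu_i$, with $p_i\in\tilde A$, has degree $\nu+c\le w\rho^2$. Setting $h=1$ gives the required element.
\end{proof}

\begin{theorem}\label{ini}
Let $f_1,\ldots,f_r$ be forms of degree $d\ge2$ and put $\kappa=(d-1)(2d-1)^{2n}$. Then $\ini(I)$ is generated by $\ini(I\cap B_\kappa)$.
\end{theorem}

\begin{proof}
Let $J$ be the ideal generated by $\ini(I\cap B_\kappa)$, and suppose that $P\in\ini(I)\setminus J$. Choose $\psi$ by applying Lemma \ref{generic} to $\mathfrak c=\{Q\mid QP\in J\}$. Then $\ini(I)/J$ has positive rank, so $\rank D/J\ge\rho+1$ by Lemma \ref{rank}. By Lemma \ref{short}, some short sequence $m_0,\ldots,m_\rho$ is $A$-independent in $D/J$. This contradicts Proposition \ref{relation}, because $w\rho^2\le\kappa$.
\end{proof}

\section{The Annihilator of $f^s$ in $\DS$}\label{annihilator}

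\subsection{The case of forms}

\begin{proposition}\label{forms}
Let $f_1,\ldots,f_r\in\C[x]$ be forms of degree $d\ge2$ and put $\omega=2d(2d-1)^{2n}$. Then $I^{(0)}$ is generated over $D^{(0)}$ by $U^0=I^{(0)}\cap B_\omega$.
\end{proposition}

\begin{proof}
Put $V_j=\bigoplus_{i\le j}D^{(i)}$ and $V=V_0$. The operators $\epsilon_i=\p_{y_i}-f_i$ commute and lie in $I\cap V$. Let
\[
U=I\cap V\cap B_{2\kappa},\qquad\mathfrak b=\sum_iV\epsilon_i .
\]
We prove three assertions, which together give the claim.

\smallskip
\emph{1. $I\cap V=VU$.}
The given generators of $I$ have weight at most $2w\le\kappa$. By Theorem \ref{ini} we can choose finitely many generators $Q_\nu\in B_\kappa$ of $I$ whose initial forms generate $\ini(I)$. Let $v_\nu$ be the $y$-degree of $\ini(Q_\nu)$, so that $|v_\nu|\le\kappa/w$.

The Rees ring $\bigoplus_jV_j\tau^j\cong D[\tau]$ is Noetherian. Let $M$ be the quotient of its ideal $\bigoplus_j(I\cap V_j)\tau^j$ by the ideal generated by the $Q_\nu\tau^{v_\nu}$. Since the $Q_\nu$ generate $I$, each element of $M$ is killed by a power of $\tau$. Since $M$ is finitely generated and $\tau$ is central, one power kills $M$. Since the $\ini(Q_\nu)$ generate $\ini(I)$, we have $M=\tau M$. Thus $M=0$, and in degree zero
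\[
I\cap V=\sum_\nu V_{-v_\nu}Q_\nu .
\]
As a left $V$-module, $V_{-v}$ is generated by the $\p_y^\beta$ with $|\beta|=v$ if $v>0$, and by the $y^\alpha$ with $|\alpha|\le-v$ if $v\le0$. For $v=v_\nu$ these have weight at most $\kappa$.

\smallskip
\emph{2. $VU\subset D^{(0)}U^0+\mathfrak b$.}
We have $V=\sum_\beta D^{(0)}\p_y^\beta=\sum_\beta D^{(0)}\epsilon^\beta$. By \eqref{comm} and $d\le2w$, we have $[\epsilon_i,U]\subset U$. Hence $\epsilon_iU\subset U+\mathfrak b$, and $VU\subset D^{(0)}U+\mathfrak b$.

Every monomial of an element of $U$ has the form $P\p_y^\beta$ with $P\in D^{(0)}$ and $|\beta|\le2\kappa/w$. Modulo $\mathfrak b$ it equals $Pf^\beta\in D^{(0)}$, whose weight is at most $2\kappa+|\beta|\le\omega$. As $\mathfrak b\subset I$, this gives $U\subset U^0+\mathfrak b$.

\smallskip
\emph{3. $\mathfrak b\cap D^{(0)}\subset D^{(0)}U^0$.}
Let $0\ne P=\sum P_i\epsilon_i\in D^{(0)}$ with $P_i\in V$. Let $-l$ be the lowest $y$-degree occurring in the $P_i$, and let $P'_i$ be their components of this degree. The component of $P$ of $y$-degree $-l-1$ gives $\sum P'_i\p_{y_i}=0$. Since $D$ is a free right $\C[\p_y]$-module,
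\[
P'_i=\sum_jC_{ij}\p_{y_j}\qquad\text{with }C_{ij}=-C_{ji}\in D^{(1-l)} .
\]
If $l\ge1$, replace $P_i$ by $P_i-\sum_jC_{ij}\epsilon_j\in V$. This keeps $P$ and decreases $l$. If $l=0$, then $P=-\sum_{i,j}C_{ij}f_i\p_{y_j}$. Since $D^{(1)}=\sum_kD^{(0)}y_k$, this is a $D^{(0)}$-combination of the operators $y_k(f_i\p_{y_j}-f_j\p_{y_i})$, which lie in $U^0$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{main}
Let $\K$ be a field of characteristic zero, let $d\ge2$, and let $f_1,\ldots,f_r\in\K[x_1,\ldots,x_n]$ be non-zero polynomials of degree at most $d$. Then $\Ann_{\DS}f^s$ is generated by operators of total degree at most $(2d)^{2n+3}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lift} it suffices to prove the same for $I^{(0)}$. Its part of degree at most $\Delta$ is the kernel of a linear map defined over the field generated by the coefficients of $f$. So the assertion does not change under field extensions, and we may assume $\K=\C$.

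Put $\hat f_i=x_0^df_i(x/x_0)$ and mark the objects attached to $\hat f$ with a hat. By Proposition \ref{forms} and Lemma \ref{star}, $\hat I^{(0)}$ has generators $\hat P_\nu$ which are homogeneous for the $x$-degree and have weight at most $\hat\omega=2d(2d-1)^{2n+2}$.

On $x_0\ne0$ use the coordinates $x_0$, $x'=x/x_0$, $y'=x_0^dy$, in which $\hat g=g(x',y')$. Let $\theta$ be $x_0\,\p/\p x_0$ in these coordinates. The old generators become
\begin{gather*}
x_m=x_0x'_m,\qquad\p_{x_m}=x_0^{-1}\p_{x'_m},\qquad y_i\p_{y_j}=y'_i\p_{y'_j},\\
\p_{x_0}=x_0^{-1}\Bigl(\theta-\sum_mx'_m\p_{x'_m}+d\sum_iy'_i\p_{y'_i}\Bigr).
\end{gather*}
Write $D^{(0)}$ in the primed variables. Then every $\hat P\in\hat D^{(0)}$ has a unique expression $\sum_{j,l}x_0^jP_{jl}\theta^l$ with $P_{jl}\in D^{(0)}$. Put $\pi(\hat P)=\sum_jP_{j0}$.

The restriction of $\hat P\bullet e^{\hat g}$ to $x_0=1$ is $\pi(\hat P)\bullet e^g$. Hence $\pi(\hat I^{(0)})\subset I^{(0)}$. Conversely, if $P\in I^{(0)}$, then $x_0^jP\in\hat I^{(0)}$ for large $j$, and $\pi(x_0^jP)=P$. So $\pi(\hat I^{(0)})=I^{(0)}$.

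If $\hat P_\nu$ has $x$-degree $j$, then $\theta^l\hat P_\nu\equiv j^lx_0^j\pi(\hat P_\nu)$ modulo left multiples of $\theta$. Therefore $\pi(\hat D^{(0)}\hat P_\nu)\subset D^{(0)}\pi(\hat P_\nu)$, and the $\pi(\hat P_\nu)$ generate $I^{(0)}$.

A factor $\p_{x_0}$ of a monomial contributes at most $2$ to the degree of its image under $\pi$. A factor $x_0$, $x_m$, $\p_{x_m}$ or $y_i\p_{y_j}$ contributes at most $1$. For $d\ge3$ we have $\wt\p_{x_0}\ge3$, so $\deg\pi(\hat P_\nu)\le\hat\omega\le(2d)^{2n+3}$. For $d=2$ we get $\deg\pi(\hat P_\nu)\le2\hat\omega=8\cdot3^{2n+2}\le4^{2n+3}$.
\end{proof}

\begin{remark}
Let $r=1$, let $f$ be non-constant, and let $a$ be an integer not exceeding the smallest integer root of $b_f(s)$. Then $\Ann_{D_n}f^a$ is obtained from $\Ann_{D_n[s]}f^s$ by setting $s=a$ \cite[Theorem 5.3.13]{SST00}. So the truncated annihilators of \cite{CL11} reach $\Ann_{D_n}f^a$ by the order $(2d)^{2n+3}$, for any singularities.
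\end{remark}

\subsection{Computing the annihilator by linear algebra}

For each pair $\alpha,\beta\in\mathbb N^r$ with $|\alpha|=|\beta|$, fix one monomial $s_{\alpha,\beta}$ in the $s_{ij}$ whose exponent matrix has row sums $\alpha$ and column sums $\beta$.

\begin{algorithm}[\texttt{SannfsVarLinear}]\label{algo}\hfill\\
\textbf{Input:} non-zero $f_1,\ldots,f_r\in\K[x]$ of degree at most $d$, where $d\ge2$\\
\textbf{Output:} generators of $\Ann_{\DS}f^s$
\begin{enumerate}
\item $\Delta:=(2d)^{2n+3}$, \ $g:=\sum_iy_if_i$
\item $\mathcal M:=\{x^a\p_x^cs_{\alpha,\beta}\mid|a|+|c|+|\alpha|\le\Delta\}$
\item $p_m:=e^{-g}\,(\varphi(m)\bullet e^g)\in\K[x,y]$ for all $m\in\mathcal M$
\item $G:=$ a basis of the space $\{\sum_mc_mm\mid c_m\in\K,\ \sum_mc_mp_m=0\}$
\item \textbf{return} $G$ together with the elements \eqref{minors}
\end{enumerate}
\end{algorithm}

\begin{corollary}\label{cost}
Algorithm \ref{algo} is correct and needs $d^{O(n(n+r))}$ operations in $\K$.
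\end{corollary}

\begin{proof}
The set $\varphi(\mathcal M)$ is a basis of the part of $D^{(0)}$ of degree at most $\Delta$. So correctness follows from Theorem \ref{main}, \eqref{preimage} and Lemma \ref{lift}. We have $|\mathcal M|\le(\Delta+1)^{2N}$. Each $p_m$ has degree at most $(d+1)\Delta$ in $N$ variables and is obtained by applying at most $\Delta$ operators of order at most one. Thus setting up and solving the linear system takes $(d\Delta)^{O(N)}$ operations.
\end{proof}

\section{Lower Bounds}\label{lowerbounds}

The examples below are defined over $\Q$. We may therefore argue over $\C$.

\subsection{Arbitrary systems of generators}

\begin{theorem}\label{lower}
Let $n\ge2$, $d\ge3$ and $\mu=(d-1)^{n-1}$.
\begin{enumerate}
\item For every $r\ge2$ there is an $r$-tuple $f$ of forms of degree $d$ in $n$ variables with $\gd(f)\ge\mu/2$.
\item There is a single form $g$ of degree $d+1$ in $n+2$ variables with $\gd(g)\ge\mu/2$.
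\end{enumerate}
\end{theorem}

We use a pencil with many singular members. Choose $a_1,\ldots,a_{n-1}\in\Q^*$ such that the $\mu$ numbers $\sum_i\varepsilon_ia_i^d$, where $\varepsilon_i^{d-1}=1$, are distinct. Let $r=2$ and
\[
f_1=\sum_{i<n}\Bigl(\frac{x_i^d}{d}-a_i^{d-1}x_ix_n^{d-1}\Bigr),\qquad f_2=x_n^d,\qquad\mathfrak m=\langle x_1,\ldots,x_n,\ \vartheta+n/d\rangle\subset D .
\]

\begin{lemma}\label{notin}
$I^{(0)}\not\subset\mathfrak m$.
\end{lemma}

\begin{proof}
For the order filtration, $\operatorname{gr}(D/\mathfrak m)=\C[\xi,y,\eta]/(y_1\eta_1+y_2\eta_2)$. This is a domain of dimension $N+1$. If $I^*\subset\mathfrak m$, then $W$ contains its spectrum by Theorem \ref{kash}. This is impossible, since $W$ is irreducible of dimension $N+1$ and is not contained in $\{x=0\}$. So some $P\in I^{(j)}$ lies outside $\mathfrak m$. Multiply $P$ on the left by the power of $y_1$ or $\p_{y_1}$ which brings it to $y$-degree $0$. These operators act injectively on $\operatorname{gr}(D/\mathfrak m)$, hence on $D/\mathfrak m$, so the product also lies outside $\mathfrak m$.
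\end{proof}

\begin{lemma}\label{isin}
Every $P\in I^*$ of total degree less than $\mu$ in $y,\p_y$ lies in $\mathfrak m$.
\end{lemma}

\begin{proof}
The $x$-derivatives of $g$ are
\[
g_i=y_1\bigl(x_i^{d-1}-(a_ix_n)^{d-1}\bigr)\quad(i<n),\qquad g_n=x_n^{d-2}\Bigl(d\,y_2x_n-(d-1)y_1\sum_{i<n}a_i^{d-1}x_i\Bigr).
\]
On $y_1\ne0$ their zero set consists of $\{x=0\}$ and the $\mu$ surfaces
\[
C_\varepsilon:\qquad x_i=\varepsilon_ia_ix_n\quad(i<n),\qquad d\,y_2=(d-1)y_1\sum_i\varepsilon_ia_i^d .
\]
It has codimension $n$. So all syzygies of $g_1,\ldots,g_n$ over $\C[x,y_1^{\pm1},y_2]$ are Koszul syzygies.

Call an element $p$ of this ring \emph{exact} if $p=\sum_{i\le n}(\p_i+g_i)\bullet p_i$ for some $p_i$. We claim that if $p$ is exact of $y$-degree at most $k$, then its component of $y$-degree $k$ vanishes on every $C_\varepsilon$. This is the usual Griffiths-Dwork reduction. Let $l$ be the largest $y$-degree of the $p_i$. If $l\ge k$, their components of degree $l$ form a syzygy, so they equal $\sum_jc_{ij}g_j$ with $c_{ij}=-c_{ji}$ of $y$-degree $l-1$. The operators $\p_i+g_i$ commute. Hence replacing $p_i$ by $p_i-\sum_j(\p_j+g_j)\bullet c_{ij}$ keeps $p$ and lowers $l$. Once $l<k$, the component of $p$ of degree $k$ lies in $(g_1,\ldots,g_n)$. This proves the claim.

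Let $D_y=\C\langle y,\p_y\rangle$. The set $\mathfrak n$ of all $u\in D_y$ with $u\bullet e^g\in\sum_{i\le n}\p_i\bullet\C[z]e^g$ is an ideal of $D_y$. It contains $\vartheta+n/d$, by Euler's formula. We show that every $u\in\mathfrak n$ which is homogeneous for the $y$-degree and has total degree less than $\mu$ lies in $D_y(\vartheta+n/d)$.

Let $\sigma(y,\eta)$ be the principal symbol of $u\neq0$. It is homogeneous in $\eta$ and in $y$, say of degree $k$ in $y$. The polynomial $e^{-g}(u\bullet e^g)$ is exact of $y$-degree at most $k$, and its component of degree $k$ is $\sigma(y,f(x))$. So $\sigma(y,f(x))$ vanishes on $C_\varepsilon$. At a point of $C_\varepsilon$ with $x_n\ne0$ we have $f(x)\neq0$, and $g=0$ by Euler's formula. Thus $f(x)$ is a non-zero multiple of $(-y_2,y_1)$ there. The binary form $\sigma(y_1,y_2,-y_2,y_1)$ therefore has $\mu$ distinct zeros in $\mathbb P^1$. Its degree is less than $\mu$, so it is zero, and $y_1\eta_1+y_2\eta_2$ divides $\sigma$. We subtract the corresponding left multiple of $\vartheta+n/d$ from $u$ and conclude by induction on the order.

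Now let $P$ be as in the statement. We may assume that it is bihomogeneous, of $x$-degree $-j$. Write $P=\sum\p_x^\gamma x^bu_{\gamma b}$ with $u_{\gamma b}\in D_y$ and $|\gamma|-|b|=j$. The terms with $b\ne0$ lie in $\mathfrak m$. For $|\gamma|=j$ we have
\[
x^\gamma P\equiv(-1)^j\gamma!\,u_{\gamma0}\pmod{\p_1D+\cdots+\p_nD}.
\]
Hence $u_{\gamma0}\in\mathfrak n$, so $u_{\gamma0}\in D_y(\vartheta+n/d)$, and $P\in\mathfrak m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $r=2$, the ideal $\varphi^{-1}(\mathfrak m)$ contains every element of the annihilator of degree less than $\mu/2$, by Lemma \ref{isin}. It does not contain the whole annihilator, by Lemma \ref{notin}.

For $r>2$ put $f_3=\cdots=f_r=f_2$. After a linear change of $y$, the polynomial $g$ is that of the pair $(f_1,f_2)$. Modulo $\p_{y_3},\ldots,\p_{y_r}$, an element of $I^{(0)}$ is then a polynomial in $y_3,\ldots,y_r$ with coefficients in the ideal $I^*$ of the pair. So the same argument applies to the ideal generated by $\mathfrak m$ and $\p_{y_3},\ldots,\p_{y_r}$.

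For the second part take $g=y_1f_1+y_2f_2$ and $\mathfrak m'=\mathfrak m+D[s](s+n/d)$. This is an ideal of $D[s]$ with $\mathfrak m'\cap D=\mathfrak m$. By Lemmas \ref{star} and \ref{notin} it does not contain $\Ann_{D[s]}g^s$. Suppose that $P=\sum P_ks^k$ annihilates $g^s$ and has degree less than $\mu/2$. Then $\sum P_k\vartheta^k$ lies in $I^*$, has degree less than $\mu$, and is congruent to $P$ modulo $\mathfrak m'$. By Lemma \ref{isin}, $P\in\mathfrak m'$.
\end{proof}

\subsection{Gr\"obner bases}

Give $x$ and $\p_x$ the weight $0$, all $s_{ij}$ with $i\ne j$ a common weight $a\ge0$, and the $s_{ii}$ weights at least $a$. We call a monomial ordering on $\DS$ \emph{standard} if it compares first such a weight and then the total degree. All degree orderings are standard. So is the ordering induced on $\DS$ by the weights chosen in \cite[Section 8.2]{ALM10}, when ties are broken by a degree ordering.

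We use the following consequence of the examples of Koh \cite{Koh98}, which build on \cite{MM82,BS88}. There is a constant $c>0$ such that for all large $n$ there are quadratic forms $q_1,\ldots,q_m\in\Q[x]$, with $m=O(n)$, whose syzygy module is not generated by syzygies with entries of degree less than $2^{2^{cn}}$.

\begin{theorem}\label{gb}
Let $f=(q_1,q_1,q_1,q_2,\ldots,q_m)$. Then $\gd(f)\le4^{2n+3}$, but every Gr\"obner basis of $\Ann_{\DS}f^s$ with respect to a standard ordering contains an element of degree at least $2^{2^{cn}}$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{main}. In the rest of the proof, homogeneous refers to the $x$-degree and weight to the weight of the ordering. The annihilator is homogeneous, hence so are the elements of its reduced Gr\"obner basis $G$.

Let $\mathcal S$ be the set of variables $s_{ij}$ of weight $a$. Put $\mathcal L=\mathcal L_0\oplus\bigoplus_{s\in\mathcal S}\C[x]s$, where $\mathcal L_0=D_n$ if $a>0$ and $\mathcal L_0=\C[x]$ if $a=0$. The total degree of a monomial equals its $x$-degree, plus twice its order in $\p_x$, plus its degree in the $s_{ij}$. For a homogeneous operator $P$ this has two consequences:
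\begin{itemize}
\item $P\in\mathcal L\setminus\mathcal L_0$ if and only if its leading monomial is $x^\beta s$ with $s\in\mathcal S$;
\item if its leading monomial is $x^\beta$, then $P\in\C[x]$, so $P$ does not annihilate $f^s$.
\end{itemize}
Thus a homogeneous element of $\mathcal L\cap\Ann f^s$ can be reduced into $\mathcal L_0$ by subtracting $\C[x]$-multiples of elements of $G'=G\cap(\mathcal L\setminus\mathcal L_0)$.

Let $P=P_0+\sum c_{ij}s_{ij}\in\mathcal L\cap\Ann f^s$, with $P_0\in\mathcal L_0$. Then
\[
e^{-g}(P_0\bullet e^g)+\sum_{i,j}c_{ij}y_if_j=0 .
\]
Since $f_1=f_2$, the first term depends on $y_1,y_2$ only through $y_1+y_2$. Applying $\p_{y_1}-\p_{y_2}$ shows that $(c_{1j}-c_{2j})_j$ is a syzygy of $f$. Replacing its first three entries by their sum gives a syzygy $\chi(P)$ of $q_1,\ldots,q_m$. The map $\chi$ is $\C[x]$-linear and vanishes on $\mathcal L_0\cap\Ann f^s$.

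Every homogeneous syzygy $(c_1,\ldots,c_m)$ of the $q_j$ equals $\chi(\sum_jc_js_{1,j+2})$. Hence $\chi(G')$ generates the syzygy module. If $Q\in G'$ has the leading monomial $x^\beta s$, then the entries of $\chi(Q)$ have degree $|\beta|$. So $|\beta|\ge2^{2^{cn}}$ for some $Q$, and this leading monomial occurs in every Gr\"obner basis.
\end{proof}

\section{Conclusion and Future Work}

\begin{enumerate}
\item For every $r\ge1$ and $n,d\ge4$, the maximum over $r$-tuples of degree at most $d$ in $n$ variables satisfies
\[
\tfrac12(d-2)^{n-3}\le\max_f\gd(f)\le(2d)^{2n+3}.
\]
In this sense affine varieties are no harder than hypersurfaces.
\item A method which returns a Gr\"obner basis for a standard ordering produces doubly exponential degrees in the worst case. This applies to the algorithm \texttt{SannfsVar} of \cite{ALM10} with such an ordering. Algorithm \ref{algo} avoids this by returning generators only. It is a worst-case result, and we have not implemented it.
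\item We have not determined the constant in the exponent. For large $d$ and $n$ our bounds are roughly $d^n$ and $d^{2n}$. The square comes from Proposition \ref{relation}, which produces a relation of weight at most $w\rho^2$ in a module of rank $\rho$. Whether it can be removed is open.
\end{enumerate}

\end{document}
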